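\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sC}{\mathscr C}
\newcommand{\sT}{\mathscr T}
\newcommand{\Db}{\mathsf{D^b}}
\newcommand{\Kb}{\mathsf{K^b}}
\newcommand{\Lotimes}{\otimes^{\mathrm L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uExt}{\underline{Ext}}
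\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\grmod}{\mathsf{grmod}}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Skew quadric hypersurfaces as double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the quotient of a standard graded $(\pm1)$-skew polynomial algebra in $n\geq 3$ variables by $x_1^2+\cdots+x_n^2$. Ueyama proved that $\Db(\qgr A)$ has a full strong exceptional sequence of Kapranov type, whose endomorphism algebra is extremely Fano and has a right noetherian Calabi-Yau preprojective algebra. We give a short proof of this theorem, based on the fact that $A$ is free of rank two over a skew polynomial subalgebra. Fullness comes from a single Koszul complex. The smoothness of $\qgr A$ and the classification of graded maximal Cohen-Macaulay modules, which were inputs to the original proof, are proved along the way. We use neither Orlov's theorem, nor Koszul duality, nor mutations of graphs.
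\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$ whose characteristic is not $2$.

A full strong exceptional sequence identifies a derived category of sheaves with that of a finite-dimensional algebra. After projective spaces, the first varieties to consider are quadrics, where such a sequence was found by Kapranov.

\begin{thm}[{\cite[Section 4]{K}}]\label{thm.K}
For a smooth quadric $Q\subset\PP^{n-1}$ with $n\geq3$, the bundles $\cO_Q(-n+3),\dots,\cO_Q$, followed by the spinor bundles (one for odd $n$, two for even $n$), form a full strong exceptional sequence in $\Db(\coh Q)$.
\end{thm}

Ueyama \cite{U} extended this to quadrics whose coordinates commute up to sign.

\begin{ntn}\label{nota}
Fix $n\geq3$ and a symmetric $n\times n$ matrix $(\e_{ij})$ with entries $\pm1$ and with $\e_{ii}=1$.
\begin{enumerate}
\item $S=k\langle x_1,\dots,x_n\rangle/(x_ix_j-\e_{ij}x_jx_i)$, where $\deg x_i=1$.
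\item $A=S/(f)$, where $f$ is the central element $x_1^2+\cdots+x_n^2$.
\item $\Delta=(\delta_{ij})\in M_{n+1}(\F_2)$ is the symmetric matrix with zero diagonal such that $\delta_{i,n+1}=1$ for $i\leq n$ and $(-1)^{\delta_{ij}}=-\e_{ij}$ for distinct $i,j\leq n$.
\item $r$ is the nullity of $\Delta$, $\alpha=2^r$, and $d=n-2$.
\end{enumerate}
\end{ntn}

Calligraphic letters denote the images of graded $A$-modules in the noncommutative projective scheme $\qgr A$. The purpose of this paper is to give a short proof of the following result. Its first sentence is due to Higashitani and Ueyama \cite[Theorem 1.3]{HU}, and the rest is the main theorem of \cite{U}.

\begin{thm}[{\cite[Theorem 3.21]{U}}]\label{thm.main}
Up to isomorphism, $A$ has exactly $\alpha$ indecomposable non-projective graded maximal Cohen-Macaulay modules $X$ with $X_{<0}=0$ and $X_0\neq0$, say $X_1,\dots,X_\alpha$. The sequence
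\begin{equation}\label{eq.seq}
(\cA(-n+3),\dots,\cA(-1),\cA,\cX_1,\dots,\cX_\alpha)
\end{equation}
is a full strong exceptional sequence in $\Db(\qgr A)$. If $\cU$ is the direct sum of its members and $\La=\End_{\qgr A}\cU$, then the following hold.
\begin{enumerate}
\item $\La$ is extremely Fano and $\gldim\La=n-2$.
\item $\Db(\qgr A)\cong\Db(\fmod\La)$ as triangulated categories.
\item The preprojective algebra $\Pi\La$ is right noetherian and graded Calabi-Yau of dimension $n-1$. It is AS-regular over $\La$, and $\gldim\Pi\La=n-1$.
\item $\qgr A\cong\qgr\Pi\La$.
\end{enumerate}
\end{thm}

The proof in \cite{U} goes through the stable category of maximal Cohen-Macaulay modules. That category is described by the Koszul duality of Smith and Van den Bergh \cite{SV}, and then computed by mutations of graphs \cite{MUk,HU}, a computation from which the smoothness of $\qgr A$ is also deduced. Resolutions are obtained from noncommutative matrix factorizations \cite{MUm}, fullness from Orlov's theorem \cite{O1}, and (1)--(4) from the results of \cite{MUq}.

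Exceptional sequences have since been constructed on all smooth noncommutative quadrics, by Iyama, Kimura and Ueyama \cite[Theorem 9.8(3)]{IKU} from syzygies of the trivial module, and by Chen, Li and Wu \cite[Theorem 3.4]{CLW} in the form \eqref{eq.seq}. These results cover more algebras than we do. They take smoothness as a hypothesis, however, so to apply them to $A$ one must still prove smoothness and determine the number $\alpha$.

Our proof uses none of this machinery. We regard $\qgr A$ as a double cover of the skew projective space $\qgr B$, where $B\subset A$ is generated by $x_1,\dots,x_{n-1}$. A maximal Cohen-Macaulay module is then a free $B$-module with an action of $x_n$; we call it \emph{linear} if it has a $B$-basis in degree $0$. There are three main points.
\begin{itemize}
\item Linear modules are the modules over a twisted group algebra of $\F_2^{n-1}$. They are counted by Maschke's theorem and the dimension of the center.
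\item In any maximal Cohen-Macaulay module, the action of $x_n$ on the lowest degree exhibits a free or linear submodule, which splits off.
\item The $d$ shifts of $\cA$ in \eqref{eq.seq} produce $d+1$ consecutive shifts of the linear modules. The Koszul complex of $x_1,\dots,x_{d+1}$ involves $d+2$ consecutive shifts, so it produces all the others. This is the reason for fullness.
\end{itemize}
Apart from textbook facts, we quote four general results, stated in Section 2: the cohomology of a quantum projective space, Serre duality, the Artin-Zhang theorem, and the Calabi-Yau property of preprojective algebras. None of them concerns quadrics, and the original proof also relies on all four.

Several of our ingredients are adapted from earlier work. The study of a double cover through restriction and induction is due to Kn\"orrer \cite{Kn} (see \cite[Chapter 12]{Y}); a noncommutative version, including the freeness criterion of Lemma \ref{lem.free}, is in \cite{CKMW}. The relation between linear modules and Clifford modules goes back to \cite{BEH}, and our algebra $C$ is, after rescaling the generators, the algebra in \cite[Lemma 3.1]{Uk}. Lemma \ref{lem.smooth} uses the classical principle that the Noether different annihilates extension groups. The use of a Koszul complex to generate from $d+1$ consecutive shifts is familiar for line bundles \cite[Lemma 3.2.2]{V}, \cite{O2}; we apply it to the spinor modules instead. The passage from the exceptional sequence to (1)--(4) follows the ideas of \cite{Bo,Min,MUq}.

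\section{Preliminaries}

\subsection{Basic Notation}
Let $R$ be a right noetherian locally finite $\mathbb N$-graded algebra. We write $\grmod R$ for the category of finitely generated graded right $R$-modules and degree preserving maps, and $\pi\colon\grmod R\to\qgr R$ for the quotient by the finite-dimensional modules. Shifts are given by $M(j)_i=M_{i+j}$. The symbols $\uHom$ and $\uExt$ denote sums over all shifts of the second argument, and $D$ is the $k$-dual. For a graded automorphism $\sigma$ of $R$, the twist $M_\sigma$ is $M$ with the action $m*a=m\sigma(a)$; in particular $R_\sigma\cong R$ as right modules. For calligraphic arguments, $\Hom$ and $\Ext$ are taken in $\Db(\qgr R)$, and we put
\[
H^q(\cN)=\Ext^q(\cR,\cN),\qquad \gldim(\qgr R)=\sup\{q\mid \Ext^q(\cM,\cN)\neq0\text{ for some }\cM,\cN\in\qgr R\}.
\]

A noetherian connected graded algebra $R$ is \emph{AS-Gorenstein} of dimension $e$ and parameter $\ell$ if, on both sides, it has injective dimension $e$, and $\uExt^q_R(k,R)$ is $k(\ell)$ for $q=e$ and zero otherwise. It is \emph{AS-regular} if moreover $\gldim R=e$. A skew polynomial algebra in $e$ variables of degree $1$ is AS-regular of dimension $e$ and parameter $e$, and the Koszul complex of the variables is a free resolution of $k$. A module $M\in\grmod R$ is \emph{maximal Cohen-Macaulay} (MCM) if $\uExt^q_R(M,R)=0$ for all $q>0$.

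A sequence $(E_1,\dots,E_m)$ in a $k$-linear triangulated category is a \emph{strong exceptional sequence} if $\End E_i=k$, $\Hom(E_j,E_i)=0$ for $i<j$, and $\Hom(E_i,E_j[q])=0$ for all $i,j$ and all $q\neq0$. It is \emph{full} if no proper strictly full triangulated subcategory contains it. A triangulated subcategory is \emph{thick} if it is closed under direct summands.

\subsection{Cohomology and Serre Duality}

\begin{thm}[{\cite[Theorem 8.1]{AZ}}]\label{thm.coh}
Let $B$ be a noetherian AS-regular algebra of dimension $d+1\geq2$ and parameter $d+1$. Then $H^q$ vanishes on $\qgr B$ for $q>d$. For every $j$, the natural map $B_j\to H^0(\cB(j))$ is bijective, $H^q(\cB(j))=0$ for $0<q<d$, and $H^d(\cB(j))\cong D(B_{-j-d-1})$.
\end{thm}

\begin{thm}[{\cite[Appendix A]{dNV}}]\label{thm.Serre}
Let $R$ be a noetherian AS-Gorenstein algebra of dimension $d+1\geq1$ and parameter $\ell$, with Nakayama automorphism $\nu$. If $\gldim(\qgr R)<\infty$, then $\cM\mapsto\cM_\nu(-\ell)[d]$ is a Serre functor of $\Db(\qgr R)$. In particular,
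\[
\Ext^q(\cM,\cN)\cong D\Ext^{d-q}(\cN,\cM_\nu(-\ell)).
\]
\end{thm}

All we need to know about $\nu$ is that it is a graded automorphism.

\subsection{Ample Pairs and Fano Algebras}
An object $\cO$ and an autoequivalence $s$ of a $k$-linear abelian category $\sC$ form an \emph{ample pair} if
\begin{enumerate}
\item[(A1)] each object is a quotient of a finite direct sum of objects $s^{-i}\cO$ with $i\geq1$, and
\item[(A2)] each epimorphism is sent to a surjection by $\Hom(s^{-i}\cO,-)$ for $i\gg0$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 4.5]{AZ}}]\label{thm.AZ}
Suppose that $\sC$ has finite-dimensional $\Hom$ spaces, $\cO$ is noetherian, and $(\cO,s)$ is ample. Then $\Gamma=\bigoplus_{i\geq0}\Hom(\cO,s^i\cO)$, with the product $ab=s^j(a)\circ b$ for $b\in\Gamma_j$, is right noetherian, and $\sC\cong\qgr\Gamma$.
\end{thm}

\begin{dfn}[\cite{Min}]\label{dfn.Fano}
Let $R$ be a finite-dimensional algebra with $\gldim R=d<\infty$. Put $L=\RHom_R(DR,R)[d]$, and let $L^i$ be its $i$-th derived tensor power. Then $R$ is \emph{extremely Fano} if the cohomology $h^q(L^i)$ vanishes for all $q\neq0$ and $i\geq0$, and the subcategories
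\begin{align*}
\mathsf D^{L,\geq0}&=\{M\mid h^q(M\Lotimes_RL^i)=0\text{ for all }q<0\text{ and }i\gg0\},\\
\mathsf D^{L,\leq0}&=\{M\mid h^q(M\Lotimes_RL^i)=0\text{ for all }q>0\text{ and }i\gg0\}
\end{align*}
form a t-structure on $\Db(\fmod R)$. Its \emph{preprojective algebra} $\Pi R$ is the tensor algebra over $R$ of the bimodule $\Ext^d_R(DR,R)$.
\end{dfn}

\begin{thm}[{\cite[Theorem 4.8]{Ke}, \cite[Theorem 4.2]{MM}, \cite[Theorem 4.36]{HIO}}]\label{thm.CY}
If $R$ is extremely Fano of global dimension $d$, then $\Pi=\Pi R$ is graded Calabi-Yau of dimension $d+1$ and parameter $1$: it is perfect over its enveloping algebra $\Pi^{\mathrm e}$, and $\RHom_{\Pi^{\mathrm e}}(\Pi,\Pi^{\mathrm e})\cong\Pi(1)[-d-1]$. Moreover, $\Pi$ is AS-regular over $R$ in the sense of \cite{MM}, of global dimension $d+1$.
\end{thm}

\section{Skew Quadric Hypersurfaces}

Notation \ref{nota} is in force from now on. Let $\sigma_i$ be the automorphism $x_j\mapsto\e_{ij}x_j$ of $S$ and of $A$, so that $ax_i=x_i\sigma_i(a)$ for all $a$.

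\subsection{The Double Cover}
Let $B\subset A$ be the subalgebra generated by $x_1,\dots,x_{n-1}$. Since $f$ is central and monic of degree two in $x_n$, the algebra $B$ is a skew polynomial algebra in $d+1$ variables, and
\[
A=B\oplus x_nB=B\oplus Bx_n.
\]

\begin{lem}\label{lem.free}
The algebra $A$ is AS-Gorenstein of dimension $d+1$ and parameter $d$. A module $M\in\grmod A$ is MCM if and only if it is free over $B$. Every module in $\grmod A$ has a resolution of length at most $d+1$ by MCM modules.
\end{lem}

\begin{proof}
Define $\lambda\colon A\to B$ by $\lambda(b+x_nb')=b'$. For $a=b+x_nb'$, the right $B$-linear map $\lambda(a\,\cdot)$ takes the values $b'$ and $\sigma_n(b)$ on the basis $1,x_n$. Hence $a\mapsto\lambda(a\,\cdot)$ is an isomorphism $A(1)\cong\uHom_B(A,B)$ of right $A$-modules. A free resolution over $A$ is also one over $B$, so adjunction gives
\[
\uExt^q_A(M,A(1))\cong\uExt^q_B(M,B)
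\]
for every graded $A$-module $M$. Together with $A\cong A^{\mathrm{op}}$, this proves the first claim. If $M\neq0$ has projective dimension $p$ over $B$, then $\uExt^p_B(M,B)\neq0$, which proves the second. Finally, $\gldim B=d+1$, so a $(d+1)$-st syzygy over $A$ is free over $B$.
\end{proof}

\begin{dfn}
A module $X\in\grmod A$ is \emph{linear} if $X\cong B^m$ as a graded $B$-module for some $m$.
\end{dfn}

By Lemma \ref{lem.free}, linear modules are the MCM modules with the Hilbert series of some $B^m$. Thus the twist of a linear module by any graded automorphism of $A$ is linear.

\begin{lem}\label{lem.coh}
The functor $H^q$ vanishes on $\qgr A$ for $q>d$, and $\pi$ is fully faithful on MCM modules. If $X$ is linear, then
\begin{align*}
H^q(\cX(j))\neq0&\ \Longrightarrow\ (q=0,\ j\geq0)\ \text{ or }\ (q=d,\ j<-d),\\
H^q(\cA(j))\neq0&\ \Longrightarrow\ (q=0,\ j\geq0)\ \text{ or }\ (q=d,\ j\leq-d).
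\end{align*}
\end{lem}

\begin{proof}
Induction $-\otimes_BA$ and restriction are exact, adjoint, and preserve finite-dimensional modules. They therefore induce an adjoint pair on the derived categories of $\qgr B$ and $\qgr A$, so $H^q$ may be computed over $B$. Since $X\cong B^m$ and $A\cong B\oplus B(-1)$ over $B$, the vanishing statements follow from Theorem \ref{thm.coh}. The same theorem shows that, for $N$ MCM, the map $\Hom_{\grmod A}(M,N)\to\Hom(\cM,\cN)$ is bijective when $M$ is free. A free presentation gives this for every $M$.
\end{proof}

\subsection{Linear Modules}

\begin{lem}\label{lem.linear}
There are nonzero linear modules $X_1,\dots,X_\alpha$ such that every linear module is a direct sum of copies of them, and $\Hom_{\grmod A}(X_i,X_j)$ is $k$ for $i=j$ and zero otherwise.
\end{lem}

\begin{proof}
Let $V$ be a finite-dimensional vector space in degree $0$. Extensions of the $B$-module $V\otimes B$ to a graded module over $S=B[x_n;\sigma_n]$ correspond to arbitrary operators $t_1,\dots,t_{n-1}$ on $V$, by the rule $vx_n=\sum_{i<n}t_i(v)\otimes x_i$. The central element $f$ acts as zero if and only if it kills $V$, and
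\[
vf=\sum_{i<n}v\otimes x_i^2+\sum_{i,j<n}\e_{in}\,t_jt_i(v)\otimes x_jx_i .
\]
So we obtain an $A$-module exactly when
\begin{equation}\label{eq.C}
t_i^2=-\e_{in},\qquad t_it_j=-\e_{ij}\e_{in}\e_{jn}\,t_jt_i\quad(i\neq j).
\end{equation}
A graded $B$-linear map $V\otimes B\to V'\otimes B$ is a linear map $V\to V'$, and it is $A$-linear if and only if it commutes with the $t_i$. Thus linear modules form a category equivalent to that of finite-dimensional left modules over the algebra $C$ with generators $t_i$ and relations \eqref{eq.C}. It remains to show that $C$ is semisimple with $\alpha$ simple modules.

The ordered square-free monomials $t^u$, $u\in\F_2^{n-1}$, form a basis of $C$. The elements $\pm t^u$ form a group of order $2^n$, so $C$ is semisimple by Maschke's theorem. The number of its simple modules is therefore the dimension of its center. Define $\Delta'\in M_{n-1}(\F_2)$ by $\Delta'_{ij}=\delta_{ij}+\delta_{in}+\delta_{jn}$. By \eqref{eq.C}, conjugation by $t_i$ multiplies $t^u$ by $(-1)^{(\Delta'u)_i}$. Hence the $t^u$ with $\Delta'u=0$ form a basis of the center.

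Regard $\Delta$ as an alternating form on $\F_2^{n+1}$, with standard basis $e_1,\dots,e_{n+1}$. The plane spanned by $e_n,e_{n+1}$ is nondegenerate. Its orthogonal complement has the basis $e_i+e_n+\delta_{in}e_{n+1}$ $(i<n)$, with Gram matrix $\Delta'$. So $\Delta'$ has nullity $r$, and the center of $C$ has dimension $2^r$.
\end{proof}

The $X_i$ are indecomposable. They are not projective, because a nonzero free $A$-module has $B$-generators in more than one degree. We now \emph{define} \eqref{eq.seq} by means of these modules, and put
\[
U=A(-d+1)\oplus\cdots\oplus A\oplus X_1\oplus\cdots\oplus X_\alpha.
\]
Lemma \ref{lem.class} will show that they are the modules described in Theorem \ref{thm.main}.

\begin{lem}\label{lem.ses}
For each linear module $X$ of rank $m$ over $B$, there is an exact sequence
\begin{equation}\label{eq.ses}
0\longrightarrow X(-1)\longrightarrow A^m\longrightarrow X'\longrightarrow0
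\end{equation}
with $X'$ linear.
\end{lem}

\begin{proof}
Let $\tau$ be the involution of $A$ with $\tau(x_j)=\e_{jn}x_j$ for $j<n$ and $\tau(x_n)=-x_n$. For any $A$-module $M$ we have $M\otimes_BA=(M\otimes1)\oplus(M\otimes x_n)$. So $\iota(v)=v\otimes x_n-vx_n\otimes1$ maps $M$ bijectively onto the kernel of the multiplication $M\otimes_BA\to M$. Using $x_n^2\in B$, one finds $\iota(v)x_j=\iota(v\tau(x_j))$ for every $j$. Thus
\[
0\longrightarrow M_\tau(-1)\overset{\iota}{\longrightarrow}M\otimes_BA\longrightarrow M\longrightarrow0
\]
is exact in $\grmod A$. Take $M=X_\tau$.
\end{proof}

\subsection{Vanishing of Extension Groups}

\begin{lem}\label{lem.smooth}
If $M$ and $N$ are MCM, then $\Ext^q(\cM,\cN)=0$ for $q>d$. Consequently, $\gldim(\qgr A)<\infty$.
\end{lem}

\begin{proof}
Fix $i$, and let $B'\subset A$ be generated by the $x_j$ with $j\neq i$. Lemma \ref{lem.free} applies equally to $B'$, so $M\otimes_{B'}A$ is a free $A$-module. Since $x_i^2\in B'$, the element $x_i\otimes x_i+x_i^2\otimes1$ of $A\otimes_{B'}A$ commutes with every generator of $A$. Hence
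\[
M\longrightarrow(M\otimes_{B'}A)(2),\qquad v\longmapsto vx_i\otimes x_i+vx_i^2\otimes1
\]
is $A$-linear. Its composite with the multiplication map is $2x_i^2$, so $x_i^2\colon M\to M(2)$ factors through a free module. The central element $x_i^2$ acts on extension groups in the same way through either argument, and $H^q=0$ for $q>d$. It follows that
\begin{equation}\label{eq.zero}
x_i^2\colon\Ext^q(\cM,\cY(-2))\longrightarrow\Ext^q(\cM,\cY)\quad\text{is zero for all }\cY\in\qgr A\text{ and }q>d.
\end{equation}

Put $N^{(i)}=N/N(x_1^2,\dots,x_i^2)$. The module $N$ is free of finite rank over $B$, hence over the polynomial ring $k[x_1^2,\dots,x_{n-1}^2]$. Therefore $\cN^{(n-1)}=0$, and the sequences
\[
0\longrightarrow N^{(i-1)}(-2)\overset{x_i^2}{\longrightarrow}N^{(i-1)}\longrightarrow N^{(i)}\longrightarrow0\qquad(1\leq i\leq n-1)
\]
are exact. For $q>d$, \eqref{eq.zero} now gives injections
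\[
\Ext^q(\cM,\cN)\hookrightarrow\Ext^q(\cM,\cN^{(1)})\hookrightarrow\cdots\hookrightarrow\Ext^q(\cM,\cN^{(n-1)})=0.
\]
For arbitrary modules, resolve both arguments as in Lemma \ref{lem.free}. This shows that $\Ext^q$ vanishes on $\qgr A$ for $q>2d+1$.
\end{proof}

Theorem \ref{thm.Serre} therefore applies to $A$, with $\ell=d$.

\begin{lem}\label{lem.van}
We have $\Ext^q(\cU,\cU(j))=0$ for all $q\geq1$ and $j\geq0$.
\end{lem}

\begin{proof}
The object $\cU(j)$ is a direct sum of objects $\cA(b)$ with $b>-d$ and $\cY(j)$ with $Y$ linear. If the first argument is $\cA(a)$ with $a\leq0$, the groups in question are $H^q(\cA(b-a))$ and $H^q(\cY(j-a))$, and they vanish by Lemma \ref{lem.coh}. If $X$ is linear, then Serre duality and the same lemma give
\[
\Ext^q(\cX,\cA(b))\cong DH^{d-q}(\cX_\nu(-d-b))=0,
\]
because $d-q<d$ and $-d-b<0$.

It remains to treat two linear modules $X$ and $Y$. We show that $\Ext^q(\cX,\cY(j))=0$ whenever $q\geq1$ and $q+j\geq1$, by descending induction on $q$. The case $q>d$ is Lemma \ref{lem.smooth}. In general, \eqref{eq.ses} gives an exact sequence
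\[
H^q(\cY(j-1))^m\longrightarrow\Ext^q(\cX,\cY(j))\longrightarrow\Ext^{q+1}(\cX',\cY(j-1)).
\]
The left term vanishes by Lemma \ref{lem.coh}, since $j-1\geq-q$. The right term vanishes by induction.
\end{proof}

\subsection{Graded Maximal Cohen-Macaulay Modules}

\begin{lem}\label{lem.class}
Every MCM module is a direct sum of shifts of $A,X_1,\dots,X_\alpha$.
\end{lem}

\begin{proof}
Let $M\neq0$ be MCM. We use induction on its rank over $B$. After a shift, we may assume that $M_{<0}=0$ and $M_0\neq0$. Define an $A$-submodule $N$ as follows.
\begin{itemize}
\item If $M_0x_n\subset M_0B_1$, put $N=M_0B$. This is stable under $x_n$, and is linear.
\item Otherwise, choose $v\in M_0$ with $vx_n\notin M_0B_1$. Then $v$ and $vx_n$ are linearly independent modulo $MB_{\geq1}$, so they belong to a homogeneous $B$-basis of $M$. Put $N=vB\oplus vx_nB=vA\cong A$.
\end{itemize}
In both cases, $M/N$ is free over $B$ of smaller rank, and vanishes in negative degrees. By induction, it is a direct sum of modules $A(-j)$ and $X_i(-j)$ with $j\geq0$. Lemma \ref{lem.van} gives $\Ext^1(\cM/\cN,\cN)=0$, so the sequence $0\to N\to M\to M/N\to0$ splits in $\qgr A$. It then splits in $\grmod A$, because $\pi$ is fully faithful on MCM modules.
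\end{proof}

\subsection{Exceptional Sequences}

\begin{lem}\label{lem.gen}
The smallest thick subcategory $\sT$ of $\Db(\qgr A)$ containing $\cU$ is $\Db(\qgr A)$.
\end{lem}

\begin{proof}
Let $J$ be the set of integers $j$ such that $\cX(j)\in\sT$ for every linear module $X$. We have $0\in J$. If $j\in J$ and $-d<j\leq0$, then $\cA(j)\in\sT$, so $j-1\in J$ by \eqref{eq.ses}. Thus $J$ contains the $d+1$ consecutive integers $-d,\dots,0$.

For a linear module $X$, consider the Koszul complex $K$ of $x_1,\dots,x_{d+1}$ on $X$. Its terms are
\[
K_p=\bigoplus_{I\subset\{1,\dots,d+1\},\ |I|=p}X_{\sigma_I}(-p),\qquad\sigma_I=\prod_{i\in I}\sigma_i,
\]
and the component of its differential from $I$ to $I\setminus\{i\}$ is $v\mapsto\bigl(\prod_{l\in I,\,l<i}(-\e_{il})\bigr)vx_i$. These maps are $A$-linear, since $\sigma_I(a)x_i=x_i\sigma_{I\setminus\{i\}}(a)$. As a complex of vector spaces, $K$ is the tensor product over $B$ of $X$ with the Koszul resolution of the left module $k$. As $X$ is free over $B$, its only homology is the finite-dimensional space $X\otimes_Bk$. With $\sigma=\sigma_1\cdots\sigma_{d+1}$, we obtain an exact sequence
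\[
0\longrightarrow\cX_\sigma(-d-1)\longrightarrow\cK_d\longrightarrow\cdots\longrightarrow\cK_1\longrightarrow\cX\longrightarrow0
\]
in $\qgr A$, where each $K_p(p)$ is linear. As $X$ runs over all linear modules, so does $X_\sigma$. Shifting this sequence, we see that if $J$ contains $j-d,\dots,j$, then it contains both $j-d-1$ and $j+1$. Hence $J=\Z$.

By \eqref{eq.ses} with $X\neq0$, the thick subcategory $\sT$ now contains every $\cA(j)$. It therefore contains the image of every MCM module by Lemma \ref{lem.class}, and of every module by Lemma \ref{lem.free}.
\end{proof}

\begin{lem}\label{lem.tilt}
The sequence \eqref{eq.seq} is a full strong exceptional sequence. The algebra $\La$ has finite dimension and finite global dimension, and there is a triangle equivalence $F\colon\Db(\qgr A)\to\Db(\fmod\La)$ with $F\cU=\La$.
\end{lem}

\begin{proof}
Higher extensions vanish by Lemma \ref{lem.van}, and morphisms may be computed in $\grmod A$ by Lemma \ref{lem.coh}. Morphisms between shifts of $A$ are given by the components of $A$, and those between the $X_i$ by Lemma \ref{lem.linear}. There is no nonzero map $X_i\to A(j)$ with $j\leq0$: since $X_i$ is generated in degree $0$, such a map would be a surjection onto $A$, and would split. So \eqref{eq.seq} is a strong exceptional sequence. In particular, $\La$ is a finite-dimensional triangular algebra with $k$ on the diagonal, and $\gldim\La<\infty$.

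Since $\cU$ has no higher self-extensions, induction on the length of complexes shows that
\[
\Db(\fmod\La)\cong\Kb(\proj\La)\cong\Kb(\add\cU)\longrightarrow\Db(\qgr A)
\]
is fully faithful. Idempotents split in $\Db(\fmod\La)$, so the essential image is thick. By Lemma \ref{lem.gen}, the functor is an equivalence. Every object is thus isomorphic to a bounded complex of direct sums of members of \eqref{eq.seq}, which proves fullness.
\end{proof}

\subsection{Ampleness}
Let $s$ be the autoequivalence $\cM\mapsto\cM_{\nu^{-1}}(d)$ of $\qgr A$, so that $s^{-1}[d]$ is the Serre functor. Twisting by $\nu$ preserves linear modules, so it permutes the isomorphism classes of the $X_i$. Hence
\[
s^i\cU\cong\cU(di)\qquad(i\in\Z).
\]

\begin{lem}\label{lem.ample}
For $\cN\in\qgr A$ and $i\gg0$, we have $\Ext^q(s^{-i}\cU,\cN)=0$ for all $q\geq1$. The pair $(\cU,s)$ is ample.
\end{lem}

\begin{proof}
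By Lemmas \ref{lem.free} and \ref{lem.class}, $\cN$ has a finite resolution by direct sums of shifts of summands of $\cU$. The first claim follows from Lemma \ref{lem.van}. Applied to the kernel of an epimorphism, it gives (A2). The object $\cN\cong\pi(N_{\geq d})$ is a quotient of a finite direct sum of objects $\cA(-j)$ with $j\geq d$. Each of these is a summand of $\cU(-di)$ for $i=\lfloor j/d\rfloor\geq1$, which gives (A1).
\end{proof}

\subsection{Main Result}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The description of the MCM modules follows from Lemmas \ref{lem.linear} and \ref{lem.class}. The assertion on \eqref{eq.seq} and statement (2) are Lemma \ref{lem.tilt}.

(1) Put $L=\RHom_\La(D\La,\La)[d]$. The Serre functor of $\Db(\fmod\La)$ is $-\Lotimes_\La D\La$, and equivalences commute with Serre functors. Hence
\begin{equation}\label{eq.comm}
F\circ s\cong(-\Lotimes_\La L)\circ F,
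\end{equation}
and for $\cM\in\Db(\qgr A)$ and $i\geq0$ we get
\begin{equation}\label{eq.h}
h^q(F\cM\Lotimes_\La L^i)\cong\Hom(s^{-i}\cU,\cM[q]).
\end{equation}
Taking $\cM=\cU$ and using Lemma \ref{lem.van}, we see that each $L^i$ is concentrated in degree $0$. In particular, $\Ext^q_\La(D\La,\La)$ is nonzero exactly for $q=d$. For an algebra of finite global dimension, the largest such $q$ is the global dimension. So $\gldim\La=d$, and $L$ is the complex of Definition \ref{dfn.Fano}.

Now fix any $\cM\in\Db(\qgr A)$, and apply Lemma \ref{lem.ample} to its finitely many nonzero cohomology objects. For $i\gg0$ and all $q$, the right side of \eqref{eq.h} is then $\Hom(s^{-i}\cU,h^q\cM)$. This group vanishes only if $h^q\cM=0$, because the higher extension groups vanish and $s^{-i}\cU$ generates $\Db(\qgr A)$. Therefore $(\mathsf D^{L,\geq0},\mathsf D^{L,\leq0})$ is the image under $F$ of the standard t-structure, and $\La$ is extremely Fano.

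(3) and (4). Being concentrated in degree $0$, the complex $L^i$ is the ordinary $i$-th tensor power of $\Ext^d_\La(D\La,\La)$. So \eqref{eq.comm} gives isomorphisms of graded algebras
\[
\bigoplus_{i\geq0}\Hom(\cU,s^i\cU)\cong\bigoplus_{i\geq0}\Hom_\La(\La,L^i)\cong\Pi\La.
\]
The object $\cU$ is noetherian, $\qgr A$ has finite-dimensional $\Hom$ spaces by (2), and $(\cU,s)$ is ample by Lemma \ref{lem.ample}. By Theorem \ref{thm.AZ}, $\Pi\La$ is right noetherian and $\qgr A\cong\qgr\Pi\La$. The remaining assertions of (3) follow from (1) and Theorem \ref{thm.CY}, since $d+1=n-1$.
\end{proof}

\end{document}
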